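\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Ch}{\mathsf C}
\newcommand{\M}{\mathsf M}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Prom}{\mathit{Prom}}
\newcommand{\Force}{\mathit{Force}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\tr}[1]{\lfloor #1\rfloor}

\title{Quantitative verification of nondeterministic probabilistic\\ channel systems under bounded probing}
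\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a nondeterministic probabilistic lossy channel system (NPLCS), a scheduler drives finite-state processes whose fifo channels lose messages at random. If the scheduler sees the whole contents of the channels, qualitative $\omega$-regular model checking is undecidable, and the known remedy is to restrict its memory. We restrict what it sees instead. A \emph{$k$-probing} scheduler has unlimited memory, observes both ends of every channel, and may search the channels at each step until it has found $k$ surviving messages.

We prove that, for every $k$, the optimal probability of any $\omega$-regular property can be computed to any precision. The algorithm needs only elementary time and an oracle for reachability in lossy channel systems. The qualitative problems are decidable and have the same answers as for finite-memory schedulers. They remain decidable for two-player games in which each player probes privately. A bound on $k$ is necessary: undecidability returns as soon as $k$ may grow with time, however slowly.
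\end{abstract}

\section{Introduction}

Finite-state processes that communicate through unbounded fifo channels can simulate Turing machines \citep{BZ83}. If the channels may drop messages, one obtains \emph{lossy channel systems} (LCS's), a standard model of protocols designed for unreliable media. Safety properties of LCS's are decidable \citep{AJ96b}, whereas liveness properties are not \citep{AJ96a}. It helps to treat losses as random events. When each message in transit disappears with a fixed probability at every step, and all other choices are random as well, one can decide whether an $\omega$-regular property holds almost surely \citep{ABRS05} and approximate its probability \citep{Rab03}.

\paragraph{Nondeterminism and memory.}
Protocols also contain choices to which no probability is attached. \citet{BBS07} therefore introduced NPLCS's, in which losses are random and a scheduler chooses the transitions. They proved it undecidable whether some scheduler visits a given location infinitely often with positive probability. They also proved that all qualitative $\omega$-regular questions are decidable against finite-memory schedulers. In two-player games, almost-sure B\"uchi objectives are decidable \citep{ABAMS08}, and parity objectives are decidable when both players have finite memory \citep{ACMS14}.

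\paragraph{Quantitative properties.}
The main question left open by \citet{BBS07} is whether quantitative verification of NPLCS's is possible. The best published answer we know is due to \citet{BBBFV25}. They approximate the minimal probability of reaching a target. They approximate the maximal probability under a sufficient condition on the system, and leave the general case open. Their algorithms do not cover arbitrary $\omega$-regular properties.

\paragraph{What a scheduler sees.}
In all of this work the scheduler sees the entire contents of the channels. It can wait until a million messages happen to survive together, recognize this event, and act on it. The undecidability proof of \citet{BBS07} rests on this ability. A protocol implementation has no such ability, since it sees what is sent and what arrives.

Hiding information is not an obvious cure. Already for finite Markov decision processes (MDP's), partial observation makes positive-probability B\"uchi objectives undecidable \citep{BBG08} and reachability values inapproximable \citep{MHC03}. For LCS games with incomplete information and adversarial losses, safety and reachability are decidable but weak parity is not \citep{DF13}.

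\paragraph{Contribution.}
We keep the NPLCS model unchanged and allow schedulers arbitrary memory and randomization. A \emph{$k$-probing} scheduler knows every message that was sent and which of them is at the head of each channel. At every step it may also ask about individual messages in transit, until it has found $k$ that are still there. The case $k=0$ already covers every scheduler that watches only the ends of the channels. Larger $k$ covers bounded look-ahead and tests for given subwords. The results are as follows.
\begin{itemize}
\item For every NPLCS, every $\omega$-regular property and every $k$, the maximal and minimal probabilities over $k$-probing schedulers are computable to any precision, and near-optimal schedulers can be synthesized (Theorems~\ref{thm:quant} and~\ref{thm:omega}). Up to elementary reductions, computing these probabilities is exactly as hard as reachability in LCS's.
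\item The qualitative problems are decidable, and their answers are those for finite-memory schedulers. The optimal probability is $1$ only if it is attained (Theorem~\ref{thm:qual}).
\item Almost-sure and positive winning are decidable in two-player parity games whose players have unbounded memory and probe privately (Theorem~\ref{thm:games}).
\item If the number of positive answers allowed at step $n$ tends to infinity with $n$, at any rate, undecidability returns (Theorem~\ref{thm:undec}).
\end{itemize}
Thus the question of \citet{BBS07} has a positive answer for every finite $k$, and unbounded memory alone does not cause undecidability. We do not settle the quantitative question for schedulers that see everything. Their finite-memory optimum is the limit of our values as $k\to\infty$ (Corollary~\ref{cor:limit}), but we obtain no rate of convergence.

The positive results have a common source. A probing scheduler may wait for arbitrarily rare observations, but it can never become confident that the channels are long. Conditionally on what it has seen, the contents follow a product distribution of bounded expected size.

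Several tools are borrowed. Safe and promising sets, retrying schedulers, and the reductions in Section~\ref{sec:hard} come from \citet{BBS07}. End components are due to \citet{dA97}, and collapsing them to bound reachability values from above is standard for finite MDP's \citep{HM18}. The recursion for games is that of \citet{Zie98}, as adapted to channel systems by \citet{ACMS14}. Random events that reveal or reset the hidden state have been used to obtain decidability for partially observable models with finitely many states \citep{BFGHPV24,ACLS25,CLSZ26}. Here the hidden state space is infinite, and the resets are derived from the loss model rather than assumed.

\paragraph{Outline of the article.}
Section~\ref{sec:model} defines probing schedulers and describes what they know. Section~\ref{sec:rec} determines their long-run behavior. Section~\ref{sec:dec} gives the qualitative and quantitative algorithms, and Section~\ref{sec:hard} the lower bounds. Section~\ref{sec:games} treats games, Section~\ref{sec:omega} passes to arbitrary $\omega$-regular properties, and Section~\ref{sec:concl} concludes.

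\section{Channel systems and probing schedulers}\label{sec:model}

\paragraph{Lossy channel systems.}
We use the model of \citet{BBS07}. An LCS $\mathcal L=(Q,\Ch,\M,\Delta)$ has finite sets of locations, channels, letters and rules. A rule $q\step{op}p$ sends a letter ($op=c!m$), receives one ($op=c?m$), or is internal ($op=\surd$). Every location is assumed to have a non-receiving rule, so there are no deadlocks.

A configuration is a pair $s=(q,w)$ with $w:\Ch\to\M^*$. We write $\Conf$ for the set of configurations, $|s|$ for the number of messages in $s$, and $(q,\eps)$ when all channels are empty. The first message of a channel is its \emph{head}. A rule from $q$ is \emph{enabled} in $(q,w)$ unless it is some $c?m$ and $w(c)$ does not begin with $m$. For an enabled rule $\delta$, we write $\delta(s)$ for the result of performing $\delta$ without losses.

Write $t\sqsubseteq s$ if $t$ is obtained from $s$ by deleting messages. By Higman's lemma \citep{Hig52}, every upward-closed set of configurations has finitely many minimal elements, and every ascending chain of such sets stabilizes. There is a step $s\step{\delta}t$ when $\delta$ is enabled in $s$ and $t\sqsubseteq\delta(s)$.

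For $X,A\subseteq Q$, we write $s\step{*}_{[X]}t$ if some path from $s$ to $t$ has all its locations in $X$. We write $s\step{*}_{[X)}A$ if some path from $s$ ends in a location of $A$ and has all its earlier locations in $X$. These relations are decidable, by reduction to reachability in LCS's \citep{AJ96b}. The set $\{t:(x,\eps)\step{*}_{[X]}t\}$ is downward closed, because more messages can be lost in the last step.

\paragraph{Probabilistic losses.}
An NPLCS $\mathcal N=(\mathcal L,\tau)$ adds a rational fault rate $\tau\in(0,1)$. Put $\lambda=1-\tau$. In each step a scheduler chooses an enabled rule, which is performed. A \emph{loss phase} follows, in which each message survives with probability $\lambda$, independently of everything else. We write $\Pr_\U(s\models\varphi)$ for the probability of $\varphi$ from $s$ under the scheduler $\U$. As usual, $\Diamond$ means ``eventually'' and $\Box\Diamond$ means ``infinitely often''.

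\paragraph{Omniscient and finite-memory schedulers.}
The schedulers of \citet{BBS07} are functions of the sequence of past configurations. We call them \emph{omniscient}. Such a scheduler is \emph{finite-memory} if it has finitely many modes, and both its rule and its next mode are functions of the current mode and configuration. The following is a consequence of the finite-attractor property.

\begin{proposition}[{\citealp[Propositions~2.4 and~6.1]{BBS07}}]\label{prop:fm}
Under a finite-memory scheduler, from any configuration, almost surely some pair of a mode and a configuration $(x,\eps)$ is visited infinitely often, and so is every pair of a mode and a configuration that is reachable from it.
\end{proposition}

\paragraph{Probing schedulers.}
Name each message by the number of the step that sent it.

\begin{definition}
Let $k\in\mathbb N$. A \emph{$k$-probing scheduler} acts as follows before every step.
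\begin{enumerate}
\item It is shown the location and, for each channel, the name of the head or the fact that the channel is empty.
\item It may make a finite, adaptively chosen sequence of \emph{probes}. A probe names a message, and the answer tells whether that message is still in its channel. Probing must stop once $k$ answers have been positive in this round.
\item It chooses an enabled rule.
\end{enumerate}
Its decisions are arbitrary functions of all it has seen and of a random seed that is independent of the losses. A scheduler is \emph{probing} if it is $k$-probing for some $k$. It is \emph{simple} if it is a finite automaton that reads only the locations and the letters of the heads.
\end{definition}

Simple schedulers are both $0$-probing and finite-memory. In proofs we may fix the seed, since our bounds and almost-sure statements are preserved by averaging over it.

Negative answers are free. Hence the first $d$ messages of a channel can be found with at most $d$ positive answers. Greedy matching decides whether $u\sqsubseteq s$ with at most $|u|$ positive answers, so a probing scheduler can test membership in any fixed upward-closed set.

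\begin{example}\label{ex}
Take one channel and the rules
\[
q\step{!a}q,\qquad q\step{\surd}\mathsf{test},\qquad \mathsf{test}\step{?a}\mathsf{goal},\qquad \mathsf{test}\step{\surd}\mathsf{sink},
\]
with internal loops on $\mathsf{goal}$ and $\mathsf{sink}$. An omniscient scheduler can wait for $n$ messages and then reach $\mathsf{goal}$ with probability $1-\tau^n$, so its supremum is $1$. A $0$-probing scheduler can only wait for a head that was sent $n$ steps ago. It then succeeds with probability $1-\prod_{j=1}^n(1-\lambda^j)$. Its supremum $1-\prod_{j\ge1}(1-\lambda^j)$ is less than $1$ and is not attained.
\end{example}

\paragraph{Views.}
The \emph{view} of a probing scheduler consists of the location and, for each channel, the ordered list of the messages that have been sent, have not been received, and have not been shown to be absent. Each is recorded as an \emph{entry} $(m,j)$. Here $m$ is its letter, and its \emph{age} $j$ is the number of loss phases since it was last known to be present.

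A send appends an entry of age $0$, a receive removes the first entry, and a loss phase adds $1$ to all ages. A positive answer resets an age to $0$, and a negative answer deletes the entry. Showing the heads amounts to probing each channel from the front until the first positive answer, at no charge. Erasing the ages in a view $\alpha$ gives a configuration $\hat\alpha$.

\begin{lemma}[Independence]\label{lem:indep}
At any moment, conditionally on all that the scheduler has seen, the channels contain only entries of its view. These are present independently, an entry of age $j$ with probability $\lambda^j$.
\end{lemma}

\begin{proof}
This holds when the channels are known to be empty. A send adds, and a receive removes, an entry that is present with certainty. A loss phase keeps each present entry independently with probability $\lambda$. A probe is chosen as a function of what has been seen, and its answer conditions a product distribution on one coordinate. Each of these operations preserves the statement.
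\end{proof}

The views at which rules are chosen are therefore the states of a countable MDP. An \emph{action} in $\alpha$ is a pair $(\delta,T)$. The rule $\delta$ is enabled in $\hat\alpha$, and $T$ is a decision tree that prescribes the probes of the next round, given the new heads. We may assume that only entries of unknown status are probed, so each view has finitely many actions. The transition probabilities $P(\alpha,\delta,T,\beta)$ are computable rationals. If $P(\alpha,\delta,T,\beta)>0$, then $\hat\alpha\step{\delta}\hat\beta$. Starting from a view $\alpha$ means drawing the contents as in Lemma~\ref{lem:indep}.

\paragraph{Uniform resets.}
Given $k$, put
\[
r=|\Ch|+k+1,\qquad \rho=\tau^{\,r\lceil 1/\tau\rceil}.
\]
A view is \emph{thin} if each nonempty list begins with an entry of age $0$, at most $r-1$ entries have age $0$, and at most $r$ entries have any given positive age. The views $(q,\eps)$ are thin.

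\begin{lemma}[Reset]\label{lem:reset}
Suppose that a $k$-probing scheduler chooses a rule with target location $p$ in a thin view. Then the next view is thin. If $p_e$ is the probability that the entry $e$ is present just after the rule is performed, then
\[
\prod_e(1-\lambda p_e)\ge\rho .
\]
In particular, the next view is $(p,\eps)$ with probability at least $\rho$.
\end{lemma}

\begin{proof}
The rule adds at most one entry. After the loss phase there are no entries of age $0$ and at most $r$ entries of each age $j\ge1$. Then at most $|\Ch|+k=r-1$ ages are reset, so the next view is thin.

Concavity of $\log(1-x)$ gives $1-x\ge\tau^{x/\lambda}$ for $0\le x\le\lambda$. Hence
\[
\prod_e(1-\lambda p_e)\ \ge\ \prod_{j\ge1}(1-\lambda^j)^r\ \ge\ \tau^{\,r\sum_{j\ge1}\lambda^{j-1}}\ =\ \tau^{r/\tau}\ \ge\ \rho .
\]
The left-hand side is the probability that all channels become empty. The scheduler sees this event when it is shown the heads.
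\end{proof}

\paragraph{Muller conditions.}
Let $\Inf(\pi)$ be the set of locations that a path $\pi$ visits infinitely often. The path satisfies the \emph{Muller condition} $\F\subseteq2^Q$ if $\Inf(\pi)\in\F$. We put
\[
\val_k(q_0,\F)=\sup\bigl\{\Pr\nolimits_\U\bigl((q_0,\eps)\models\F\bigr):\U\text{ is $k$-probing}\bigr\}.
\]
The corresponding infimum is $1-\val_k(q_0,2^Q\setminus\F)$, so it suffices to study suprema.

\section{Recurrent paths and components}\label{sec:rec}

This section shows that probing schedulers and finite-memory schedulers have the same kind of long-run behavior. It then reduces Muller conditions to reachability.

\subsection{Recurrent paths}

\begin{definition}
Let $\pi=s_0\step{\delta_0}s_1\step{\delta_1}\cdots$, and let $E(\pi)$ be the set of configurations that $\pi$ visits infinitely often. The path is \emph{recurrent} if $E(\pi)$ is downward closed and contains $\delta_n(s_n)$ for all large $n$.
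\end{definition}

So a recurrent path eventually stops taking one-off risks: every outcome that is possible at a late step occurs infinitely often. An omniscient scheduler can violate this, for instance by using some rule only once for each of infinitely many channel lengths.

\begin{theorem}[Recurrence]\label{thm:rec}
Almost all paths are recurrent under
\begin{itemize}
\item[(a)] every probing scheduler started with empty channels, and
\item[(b)] every finite-memory scheduler started in any configuration.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{ad (a).} Fix a configuration $u$ and consider the events
\[
A_n=\{u\sqsubseteq\delta_n(s_n)\},\qquad B_n=\{s_{n+1}=u\}.
\]
We claim that, almost surely, if infinitely many $A_n$ occur then infinitely many $B_n$ occur.

Let the scheduler make additional probes after its own, and ignore their answers. It probes the entries of its view until it has found $|u|+1$ messages or has probed them all. This gives a probing scheduler with the same paths, which knows at each step whether the configuration is $u$. Let $\rho$ be the constant of Lemma~\ref{lem:reset} for this scheduler. Let $\mathcal H_n$ be the $\sigma$-field of what it has seen when it chooses $\delta_n$. Then $B_n\in\mathcal H_{n+1}$.

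Condition on $\mathcal H_n$. If the target of $\delta_n$ is not the location of $u$, then both events are impossible. Otherwise, let $p_e$ be as in Lemma~\ref{lem:reset}, and let $S$ range over the sets of entries that spell the contents of $u$. Lemma~\ref{lem:indep} gives
\[
\Pr(A_n\mid\mathcal H_n)\le\sum_S\prod_{e\in S}p_e,\qquad
\Pr(B_n\mid\mathcal H_n)=\sum_S\prod_{e\in S}\lambda p_e\prod_{e\notin S}(1-\lambda p_e).
\]
In both cases, therefore,
\begin{equation}\label{eq:AB}
\Pr(B_n\mid\mathcal H_n)\ \ge\ \rho\,\lambda^{|u|}\Pr(A_n\mid\mathcal H_n).
\end{equation}

Let $\Sigma=\sum_n\Pr(A_n\mid\mathcal H_n)$. For $K\in\mathbb N$, let $I_n$ be the indicator of $\sum_{l\le n}\Pr(A_l\mid\mathcal H_l)\le K$. It is $\mathcal H_n$-measurable, so
\[
\mathbb E\sum_nI_n\mathbf 1_{A_n}=\mathbb E\sum_nI_n\Pr(A_n\mid\mathcal H_n)\le K .
\]
Thus, almost surely, only finitely many $A_n$ occur when $\Sigma<\infty$. When $\Sigma=\infty$, \eqref{eq:AB} gives $\sum_n\Pr(B_n\mid\mathcal H_n)=\infty$. L\'evy's extension of the Borel--Cantelli lemma \citep[\S12.15]{Wil91} says that, for events $B_n\in\mathcal H_{n+1}$, this almost surely implies that infinitely many $B_n$ occur. The claim follows.

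Almost surely the claim holds for all $u$ at once. Since $B_n\subseteq A_n$, the set $E(\pi)$ then consists of the $u$ that lie below $\delta_n(s_n)$ infinitely often. This set is downward closed. Its complement has finitely many minimal elements, and each of them lies below $\delta_n(s_n)$ only finitely often. Hence $\delta_n(s_n)\in E(\pi)$ for all large $n$.

\smallskip
\textbf{ad (b).} By Proposition~\ref{prop:fm}, almost surely the path enters a set of pairs (mode, configuration) that is closed under steps, and visits all its members infinitely often. From then on, every $t\sqsubseteq\delta_n(s_n)$ belongs to $E(\pi)$. Conversely, every member of $E(\pi)$ lies below such a $\delta_n(s_n)$. Hence $\pi$ is recurrent.
\end{proof}

\subsection{Components}

\begin{definition}
A nonempty set $X\subseteq Q$ is a \emph{component} if
\begin{itemize}
\item[(i)] every $x\in X$ has a non-receiving rule with target in $X$, and
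\item[(ii)] $(x,\eps)\step{*}_{[X]}(y,\eps)$ for all $x,y\in X$.
\end{itemize}
A set $X\subseteq Q$ is \emph{promising} for $A\subseteq Q$ if $(x,\eps)\step{*}_{[X)}A$ for all $x\in X$.
\end{definition}

Being a component is decidable, and the union of two intersecting components is a component. The largest promising set $\Prom(A)$ is the limit of the computable decreasing sequence
\begin{equation}\label{eq:prom}
X_0=Q,\qquad X_{i+1}=\{x\in X_i:(x,\eps)\step{*}_{[X_i)}A\},
\end{equation}
see \citet[Section~3.2]{BBS07}. Every $X_i$ contains $A$.

\begin{lemma}\label{lem:inf}
If $\pi$ is recurrent, then $\Inf(\pi)$ is a component, and $\pi$ visits $(x,\eps)$ infinitely often for every $x\in\Inf(\pi)$.
\end{lemma}

\begin{proof}
Each $x\in\Inf(\pi)$ is the location of $\delta_n(s_n)$ for arbitrarily large $n$, so $(x,\eps)\in E(\pi)$. A tail of $\pi$ that stays in $\Inf(\pi)$ now witnesses (i) and (ii).
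\end{proof}

The next lemma says that the retrying scheduler of \citet[Lemma~3.6]{BBS07} only needs to see the heads.

\begin{lemma}\label{lem:simple}
\leavevmode
\begin{itemize}
\item[(a)] If $X$ is promising for $A$, some simple scheduler reaches $A$ almost surely from every configuration with location in $X$, and stays in $X$ until then.
\item[(b)] If $X$ is a component, some simple scheduler stays in $X$ from every such configuration, and almost surely visits every $(y,\eps)$ with $y\in X$ infinitely often.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $x\in X\setminus A$, fix a path $\pi_x$ from $(x,\eps)$ to $A$ whose earlier locations lie in $X\setminus A$. Its first rule is non-receiving and leads into $X\cup A$. The scheduler alternates between waiting and trying. While waiting at $x$, it fires the first rule of $\pi_x$. When it sees that all channels are empty, say at $y$, it tries to fire the rules of $\pi_y$ in turn. It resumes waiting if one of them is not enabled. By Proposition~\ref{prop:fm}, each wait ends almost surely. Each try succeeds with probability at least some fixed positive constant.

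(b) The set $X$ is promising for $\{y\}$ whenever $y\in X$. Apply (a) to these targets cyclically, firing one non-receiving rule inside $X$ after each success. Conclude with Theorem~\ref{thm:rec}(b) and Lemma~\ref{lem:inf}.
\end{proof}

For a Muller condition $\F$, let $G_\F$ be the union of the components that belong to $\F$. This set is computable.

\begin{proposition}\label{prop:red}
Consider one of the classes of $k$-probing, finite-memory, or simple schedulers. For every $\U$ in the class there is a $\U'$ in the class with
\[
\Pr\nolimits_\U\bigl((q_0,\eps)\models\F\bigr)\le\Pr\nolimits_\U\bigl((q_0,\eps)\models\Diamond G_\F\bigr)\le\Pr\nolimits_{\U'}\bigl((q_0,\eps)\models\F\bigr).
\]
\end{proposition}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:rec} and Lemma~\ref{lem:inf}. For the second, $\U'$ follows $\U$ until it enters a component in $\F$, and then applies Lemma~\ref{lem:simple}(b) to that component.
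\end{proof}

\section{Decidability results}\label{sec:dec}

Throughout this section we fix $q_0$ and $\F$, and write $G=G_\F$.

\subsection{Qualitative properties}

\begin{theorem}[Qualitative verification]\label{thm:qual}
\leavevmode
\begin{itemize}
\item[(a)] Some scheduler satisfies $\F$ with positive probability from $(q_0,\eps)$ iff $G$ is reachable from $(q_0,\eps)$.
\item[(b)] If $q_0\notin\Prom(G)$, then $\val_k(q_0,\F)\le1-\rho^{|Q|}$.
\item[(c)] Some scheduler satisfies $\F$ almost surely from $(q_0,\eps)$ iff $q_0\in\Prom(G)$.
\end{itemize}
Statements (a) and (c) hold for each of the classes of $k$-probing, finite-memory, and simple schedulers. In particular, both questions are decidable, and so is the question whether $\val_k(q_0,\F)=1$.
\end{theorem}

The questions ``probability less than $1$'' and ``probability $0$'' follow by complementing $\F$.

\begin{proof}
By Proposition~\ref{prop:red} we may replace $\F$ by $\Diamond G$.

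\smallskip
\textbf{ad (a).} Necessity is clear. Conversely, a simple scheduler can fire the rules of a path to $G$ for as long as they are enabled.

\smallskip
\textbf{ad (b).} Take the sequence \eqref{eq:prom} for $A=G$. We show by induction on $i$ that, if $x\notin X_{i+1}$, every $k$-probing scheduler from $(x,\eps)$ misses $G$ with probability at least $\rho^i$. For $i=0$, the set $G$ is unreachable.

Let $i\ge1$. If $x\notin X_i$, the induction hypothesis applies. Otherwise no path from $(x,\eps)$ reaches $G$ before leaving $X_i$. Paths that never leave $X_i$ thus miss $G$. Condition on any history at which the scheduler first chooses a rule leading to some $y\notin X_i$. By Lemma~\ref{lem:reset}, the next view is $(y,\eps)$ with probability at least $\rho$. From there, $G$ is missed with probability at least $\rho^{i-1}$. This completes the induction, and (b) follows since $\Prom(G)=X_{|Q|}$.

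\smallskip
\textbf{ad (c).} Sufficiency is Lemma~\ref{lem:simple}(a). For probing schedulers, necessity is (b). For finite-memory schedulers it is Lemma~3.7 of \citet{BBS07}: if an omniscient scheduler reaches $A$ almost surely from $(x,\eps)$, then $x\in\Prom(A)$.
\end{proof}

\subsection{Quantitative properties}

\begin{theorem}[Quantitative verification]\label{thm:quant}
Given $\mathcal N$, $q_0$, $\F$, $k$ and a rational $\theta>0$, one can compute
\begin{itemize}
\item[(a)] a rational within $\theta$ of $\val_k(q_0,\F)$, in elementary time with an oracle for reachability in LCS's, and
\item[(b)] a $k$-probing scheduler that satisfies $\F$ with probability at least $\val_k(q_0,\F)-\theta$, and that behaves as a simple scheduler after a bounded number of steps.
\end{itemize}
\end{theorem}

The proof occupies the rest of this subsection. Finite horizons give lower bounds on the value but no stopping criterion, because a scheduler may wait arbitrarily long for a favorable view. We let it jump to such a view in a single step, and show that only the young entries of the view matter.

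For a thin view $\alpha$, let $v(\alpha)$ be the supremum of the probability of $\Diamond G$ over $k$-probing schedulers started from $\alpha$. Let $v(\alpha,\delta)$ be the supremum over those that fire $\delta$ first. By Proposition~\ref{prop:red}, $\val_k(q_0,\F)=v(q_0,\eps)$. If the location of $\alpha$ is in $G$, then $v(\alpha)=1$. Otherwise the Bellman equations hold:
\begin{equation}\label{eq:bell}
v(\alpha)=\max_\delta v(\alpha,\delta),\qquad
v(\alpha,\delta)=\max_T\sum_\beta P(\alpha,\delta,T,\beta)\,v(\beta).
\end{equation}

\paragraph{Forgetting old entries.}
Fix $N\in\mathbb N$, to be chosen later. The \emph{truncation} $\tr\alpha$ is obtained by deleting all entries of age greater than $N$. It has the same heads as $\alpha$, hence the same enabled rules, and it is thin if $\alpha$ is. Put
\[
\eta=\sum_{j>N}r\lambda^j=r\lambda^{N+1}/\tau .
\]

\begin{lemma}\label{lem:forget}
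If $\alpha$ is thin and $\delta$ is enabled in it, then $|v(\alpha)-v(\tr\alpha)|\le\eta$ and $|v(\alpha,\delta)-v(\tr\alpha,\delta)|\le\eta$.
\end{lemma}

\begin{proof}
Let $J$ be the set of deleted entries. Couple the systems started from $\alpha$ and from $\tr\alpha$, giving all other messages the same initial presence and the same losses. With probability at least $1-\eta$, no entry of $J$ is present initially.

A scheduler for $\alpha$ yields one for $\tr\alpha$, which itself answers ``absent'' to every probe of $J$. A scheduler for $\tr\alpha$ yields one for $\alpha$, which never probes $J$ and continues arbitrarily if an entry of $J$ becomes a head. Both translations respect the bound $k$ and preserve the first rule. When no entry of $J$ is present, both give identical paths in the two systems. The probabilities of $\Diamond G$ therefore differ by at most $\eta$.
\end{proof}

\paragraph{Collapsing components.}
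A \emph{basin} is a set that is maximal among the components disjoint from $G$. Distinct basins are disjoint. An \emph{exit} of a basin $X$ is a rule from $X$ to $Q\setminus X$. Let $R(X)$ be the set of views that some $k$-probing scheduler reaches with positive probability from some $(x,\eps)$, $x\in X$, without leaving $X$. These views are thin, and
\begin{equation}\label{eq:hat}
(x,\eps)\step{*}_{[X]}\hat\alpha\qquad\text{for all }x\in X\text{ and }\alpha\in R(X).
\end{equation}

\begin{lemma}\label{lem:collapse}
If $X$ is a basin and $x\in X$, then
\[
v(x,\eps)=\sup\{v(\alpha,\delta):\alpha\in R(X),\ \delta\text{ is an exit of $X$ enabled in }\alpha\},
\]
where $\sup\emptyset=0$.
\end{lemma}

\begin{proof}
To reach $G$, a scheduler must fire an exit. Its view at the first such moment lies in $R(X)$. Conditioning on the history up to that moment gives ``$\le$''.

Conversely, let $\alpha\in R(X)$. It is obtained from some $(y,\eps)$ by a finite sequence of actions inside $X$ and of outcomes that have positive probability. A scheduler can reach $(y,\eps)$ almost surely inside $X$, by Lemma~\ref{lem:simple}(b). It then tries this sequence, and starts again if an outcome differs. Almost surely it arrives at $\alpha$. There it can fire $\delta$ and continue almost optimally.
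\end{proof}

The set $R(X)$ is infinite in general, but its truncations can be listed.

\begin{lemma}[See Appendix~\ref{app}]\label{lem:RN}
The finite set $R_N(X)=\{\tr\alpha:\alpha\in R(X)\}$ is computable in elementary time with an oracle for reachability in LCS's.
\end{lemma}

\paragraph{A finite MDP.}
The states of $\mathcal M_N$ are the thin views with all ages at most $N$, together with a state $\bot$. Views with location in $G$ are terminal with payoff $1$, and $\bot$ is terminal with payoff $0$. The actions are as follows.
\begin{itemize}
\item In a state $(x,\eps)$ with $x$ in a basin $X$, one may stop and go to $\bot$. One may instead choose $\alpha\in R_N(X)$ and an action $(\delta,T)$ of $\alpha$ in which $\delta$ is an exit of $X$.
\item In any other nonterminal state $\alpha$, one chooses an action $(\delta,T)$ of $\alpha$.
\end{itemize}
Unless one stops, a view $\beta$ is drawn with probability $P(\alpha,\delta,T,\beta)$, and the next state is $\tr\beta$. The essential point is that the following bound does not depend on $N$.

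\begin{lemma}\label{lem:absorb}
From every state of $\mathcal M_N$ and under every policy, the expected number of steps before termination is at most $H=(|Q|+1)\,\rho^{-(|Q|+1)}$.
\end{lemma}

\begin{proof}
Call a step a \emph{reset} if it goes to $\bot$ or to $(p,\eps)$, where $p$ is the target of the rule used. By Lemma~\ref{lem:reset}, every step is a reset with conditional probability at least $\rho$. It suffices to show that $|Q|+1$ consecutive resets always reach a terminal state.

If they do not, they visit nonterminal states $(x_0,\eps),\dots,(x_{|Q|},\eps)$, and $x_i=x_j$ for some $i<j$. Let $Y_l$ be the basin containing $x_l$ if there is one, and let $Y_l=\{x_l\}$ otherwise. Put $Y=Y_i\cup\dots\cup Y_{j-1}$. This set is disjoint from $G$ and contains $x_i,\dots,x_j$. We check that it is a component. Let $i\le l<j$.

If $Y_l$ is a basin, each of its locations has a non-receiving rule into $Y_l$. The exit used at $(x_l,\eps)$ is enabled in the truncation of some $\alpha\in R(Y_l)$, and hence in $\hat\alpha$. By \eqref{eq:hat}, $(x_l,\eps)\step{*}_{[Y]}(x_{l+1},\eps)$.

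If $Y_l$ is not a basin, the rule used is enabled in $(x_l,\eps)$. It is thus a non-receiving rule from $x_l$ to $x_{l+1}\in Y$, and again $(x_l,\eps)\step{*}_{[Y]}(x_{l+1},\eps)$.

These paths form a cycle through all the $Y_l$, and each basin satisfies (ii). So $Y$ is a component, and it lies in some basin $X$. Then $x_i\in X$, so the rule used at $(x_i,\eps)$ is an exit of $X$. This contradicts $x_{i+1}\in Y\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
\textbf{ad (a).} Let $v_N$ be the optimal expected payoff in $\mathcal M_N$, and let $\mathcal B$ be its Bellman operator. Regard $v$ as a function on the states of $\mathcal M_N$, with $v(\bot)=0$. It agrees with the payoff on terminal states. On all other states we have
\begin{equation}\label{eq:res}
|v-\mathcal Bv|\le2\eta .
\end{equation}
To see this, replace $v(\tr\beta)$ by $v(\beta)$ in $\mathcal Bv$. By Lemma~\ref{lem:forget}, this changes the result by at most $\eta$. In a state of the second kind, \eqref{eq:bell} shows that we obtain $v$ exactly. In a state $(x,\eps)$ with $x$ in a basin $X$, we obtain the maximum of $0$ and the numbers $v(\alpha,\delta)$, for $\alpha\in R_N(X)$ and enabled exits $\delta$. By Lemmas~\ref{lem:forget} and~\ref{lem:collapse}, this is within $\eta$ of $v(x,\eps)$.

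By \eqref{eq:res}, under any policy the expectation of $v$ rises by at most $2\eta$ per step. Under a policy that attains the maxima in $\mathcal Bv$, it falls by at most $2\eta$ per step. Summing until termination and using Lemma~\ref{lem:absorb}, we obtain $v_N\le v+2\eta H$ and $v_N\ge v-2\eta H$. Hence
\[
\bigl|\val_k(q_0,\F)-v_N(q_0,\eps)\bigr|\ \le\ 2Hr\lambda^{N+1}/\tau .
\]
Choose the least $N$ that makes the right-hand side at most $\theta$. Both $N$ and the size of $\mathcal M_N$ are elementary in the size of the input. The oracle gives $G$, the basins and the sets $R_N(X)$. Finally, $v_N$ is computed exactly by linear programming.

\smallskip
\textbf{ad (b).} The maximal probabilities of reaching $G$ within $n$ steps are computable rationals, and they increase to $v(q_0,\eps)$. Use (a) to compute $a$ within $\theta/4$ of $v(q_0,\eps)$. Search for an $n$ whose $n$-step probability is at least $a-\theta/2$. Follow an optimal $n$-step scheduler, and apply Lemma~\ref{lem:simple}(b) as soon as a component in $\F$ is entered. If this has not happened after $n$ steps, continue with any simple scheduler.
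\end{proof}

\begin{corollary}\label{cor:limit}
As $k\to\infty$, the computable numbers $\val_k(q_0,\F)$ increase to the supremum of $\Pr_\U((q_0,\eps)\models\F)$ over finite-memory schedulers $\U$.
\end{corollary}

\begin{proof}
Let $v_\infty$ be the supremum of the probability of $\Diamond G$ over omniscient schedulers. Names of messages do not affect the distribution of the next configuration, so no probing scheduler exceeds $v_\infty$. By Proposition~\ref{prop:red}, both quantities in the statement are at most $v_\infty$.

An omniscient scheduler that is optimal for reaching $G$ within $n$ steps needs only finite memory. It can also be implemented with $n$ positive answers per round, because at most $n$ messages are sent during these steps. Its probability tends to $v_\infty$, and Proposition~\ref{prop:red} applies again.
\end{proof}

\section{Hardness and undecidability results}\label{sec:hard}

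This section shows that the oracle in Theorem~\ref{thm:quant} and the bound on probing are both needed. The reductions follow Theorems~5.4 and~5.7 of \citet{BBS07}. We use a different cleaning gadget, which a simple scheduler can operate.

\subsection{Cleaning gadget}

Let $\mathcal L$ be an LCS with initial location $q_0$, and let $\$_1,\$_2$ be new letters. For each channel $c$, add locations $c^1,c^2$ and rules
\[
c^1\step{c!\$_1}c^1,\qquad c^1\step{c?\$_1}c^2,\qquad c^2\step{c!\$_2}c^2,\qquad c^2\step{c?\$_2}c^+ .
\]
Here the channels are ordered, and $c^+$ is $d^1$ if $d$ is the next channel, or $q_0$ if $c$ is the last one. The \emph{entrance} of the gadget is $c^1$ for the first channel $c$. Add an internal rule from each location of $\mathcal L$ to the entrance, and call the result $\mathcal L^\circ$.

\begin{lemma}\label{lem:gadget}
\leavevmode
\begin{itemize}
\item[(a)] If the gadget is entered with all channels in $\$_2^*\M^*$, it can only be left with all channels in $\$_2^*$.
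\item[(b)] From every configuration of $\mathcal L^\circ$, some simple scheduler almost surely visits $(q_0,\eps)$ infinitely often.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At $c^1$, the channel $c$ stays in $\$_2^*\M^*\$_1^*$. After $\$_1$ is read, it lies in $\$_1^*$. At $c^2$ it stays in $\$_1^*\$_2^*$, and after $\$_2$ is read it lies in $\$_2^*$.

(b) The locations of the gadget and $q_0$ form a component, which can be entered from anywhere in one step. Apply Lemma~\ref{lem:simple}(b).
\end{proof}

By (a) and induction, suppose that a path from $(q_0,\eps)$ is at a location of $\mathcal L$. Then all channels lie in $\$_2^*\M^*$, and erasing the letters $\$_2$ gives a configuration that is reachable in $\mathcal L$.

\subsection{Complexity of the quantitative problem}

\begin{theorem}\label{thm:lower}
Fix $k$ and $\tau$. Reachability of a location in an LCS reduces in polynomial time to distinguishing the value $0$ from the value $1$, for a B\"uchi property and $k$-probing schedulers.
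\end{theorem}

\begin{proof}
Let $q_f$ be the target location of $\mathcal L$, and consider $\Box\Diamond q_f$ in $\mathcal L^\circ$. If $q_f$ is unreachable in $\mathcal L$, it is unreachable in $\mathcal L^\circ$, and the value is $0$. Otherwise a simple scheduler can forever return to $(q_0,\eps)$ and try a fixed path to $q_f$. The value is then $1$.
\end{proof}

With Theorem~\ref{thm:quant}(a), this makes approximation equivalent to reachability in LCS's under elementary Turing reductions. In particular it is not primitive recursive \citep{Sch02}.

\subsection{Undecidability}

For $\kappa:\mathbb N\to\mathbb N$, a \emph{$\kappa$-probing} scheduler may receive $\kappa(n)$ positive answers before step $n$.

\begin{theorem}[Unbounded probing]\label{thm:undec}
Fix $\tau$ and any nondecreasing unbounded $\kappa$. It is undecidable whether a given NPLCS has a $\kappa$-probing scheduler that visits a given location infinitely often with positive probability.
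\end{theorem}

\begin{proof}
It is undecidable whether a one-channel LCS $\mathcal L$ has finitely many configurations reachable from $(q_0,\eps)$; see \citet{May03} and \citet[Section~5.3]{BBS07}. Add locations $\mathsf{test}$, $\mathsf{goal}$ and $\mathsf{sink}$ to $\mathcal L^\circ$. Add internal rules from every location of $\mathcal L$ to $\mathsf{test}$, from $\mathsf{goal}$ to the entrance of the gadget, and from both $\mathsf{test}$ and $\mathsf{sink}$ to $\mathsf{sink}$. Finally add $\mathsf{test}\step{?m}\mathsf{goal}$ for each $m\in\M$. The observation after Lemma~\ref{lem:gadget} remains valid.

Suppose that the reachable configurations of $\mathcal L$ have at most $b$ messages. On each move to $\mathsf{test}$, all letters from $\M$ are lost with probability at least $\tau^b$, and then only $\mathsf{sink}$ can follow. So $\Box\Diamond\mathsf{goal}$ has probability $0$ under every scheduler.

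Otherwise, for each $n\ge1$, fix a path $\pi_n$ of $\mathcal L$ from $(q_0,\eps)$ to a configuration with at least $n$ messages. Let $\ell_n$ be its length. In phase $n$, the scheduler uses Lemma~\ref{lem:gadget}(b) to reach $(q_0,\eps)$ at a time when $\kappa$ is at least $\ell_n$. For the next $\ell_n$ steps it can probe all messages, so it knows the configuration. It tries to follow $\pi_n$, and starts the phase again after any deviation.

Almost surely it completes $\pi_n$. It then moves to $\mathsf{test}$, and with probability at least $1-\tau^n$ it can read a message, visit $\mathsf{goal}$, and begin phase $n+1$. Hence $\Box\Diamond\mathsf{goal}$ has probability at least $\prod_{n\ge1}(1-\tau^n)>0$.
\end{proof}

\section{Extension to two players}\label{sec:games}

A \emph{game} is an NPLCS whose locations are divided between players $0$ and $1$ and colored by natural numbers. The owner of the current location chooses the rule. Player $i$ wins a path if the largest color seen infinitely often has parity $i$. Both players see the locations, the rules fired and the names of the heads. Each makes private probes. A $k_0$-probing strategy and a $k_1$-probing strategy together form a $(k_0+k_1)$-probing scheduler.

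A strategy is \emph{testable} if its choice depends only on the location, the letters of the heads, and the membership of the current configuration in finitely many upward-closed sets. Such a strategy is memoryless. It is also $k$-probing for a $k$ that can be computed from these sets.

\begin{theorem}[Parity games]\label{thm:games}
For every game, location $q_0$ and player $i$, exactly one of the following holds from $(q_0,\eps)$.
\begin{itemize}
\item[(a)] Player $i$ has a testable strategy that wins almost surely against every probing strategy and every finite-memory strategy.
\item[(b)] Player $1-i$ has a testable strategy that wins with positive probability against every probing strategy and every finite-memory strategy.
\end{itemize}
One can decide which holds and compute the strategy.
\end{theorem}

The finite-memory part corresponds to the theorem of \citet{ACMS14}. The new part concerns opponents with unbounded memory. By Theorem~\ref{thm:rec}, a testable strategy almost surely produces a recurrent path against either kind of opponent. It therefore suffices to win on recurrent paths.

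\subsection{Arenas and force sets}

Let $D$ be a downward-closed set of configurations. A \emph{$D$-move} at $s\in D$ is an enabled rule $\delta$ with $\delta(s)\in D$. We call $D$ an \emph{arena} if each of its configurations has a $D$-move. Both $\Conf$ and $\emptyset$ are arenas. Let $\loc(D)$ be the set of locations that occur in $D$.

A path \emph{stays in} $D$ if it starts in $D$ and uses only $D$-moves. A memoryless strategy of player $i$ \emph{wins} $D$ if it chooses $D$-moves on $D$, and player $i$ wins every recurrent path that follows it and stays in $D$. Recurrence and winning are unaffected by removing a finite prefix.

Fix an arena $D$, a player $i$ and a set $A\subseteq Q$. Say that $t\in D$ \emph{forces} a set $Y$ in either of two cases: $t$ belongs to player $i$ and $\delta(t)\in Y$ for some $D$-move $\delta$; or $t$ belongs to player $1-i$ and $\delta(t)\in Y$ for every $D$-move $\delta$. Define
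\begin{align*}
Z_0&=\{s\in D:\text{the location of $s$ is in }A\},\\
Z_{n+1}&=Z_n\cup\{s\in D:\text{some }t\sqsubseteq s\text{ forces }Z_n\}.
\end{align*}
Each $Z_n$ is the intersection of $D$ with its own upward closure. So the sequence stabilizes at a set $Z=\Force_i(A,D)$. The \emph{rank} of $s$ is the least $n$ with $s\in Z_n$, and is infinite outside $Z$. On $Z$, the \emph{forcing strategy} of player $i$ chooses a $D$-move $\delta$ that minimizes the rank of $\delta(s)$.

These objects are computable. Represent $D$ by the minimal elements of its complement, and $Z_n$ by its own minimal elements. For each location, the configurations that force $Z_n$ form a finite union of products of regular languages, obtained by Boolean operations and preimages under rules. The minimal elements of such a set are computable.

Every strategy below is defined by finitely many tests $s\in V$ or $\delta(s)\in V$, with $V$ upward closed. Among the configurations where $\delta$ is enabled, a test of the second kind is equivalent to one of the first kind. For $\delta$ receiving $m$, this is because $u\sqsubseteq w$ iff $mu\sqsubseteq mw$. All these strategies are therefore testable.

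\begin{lemma}\label{lem:force}
Let $Z=\Force_i(A,D)$.
\begin{itemize}
\item[(a)] The set $D\setminus Z$ is an arena with no location in $A$. Every $D$-move of player $i$ from it is a $(D\setminus Z)$-move.
\item[(b)] Let a recurrent path $\pi$ stay in $D$ and follow the forcing strategy on $Z\setminus Z_0$. If $E(\pi)$ meets $Z$, then $E(\pi)$ contains $(x,\eps)$ for some $x\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $D\setminus Z$ is downward closed, and none of its members forces $Z$. So all $D$-moves of player $i$ remain in it, and player $1-i$ has a $D$-move that remains in it.

(b) Take $s\in E(\pi)\cap Z$ of least rank $n$. If $n>0$, some $t\sqsubseteq s$ forces $Z_{n-1}$. This $t$ lies in $E(\pi)$ and in $Z\setminus Z_0$. Whenever $\pi$ visits $t$, the rule $\delta$ that is fired satisfies $\delta(t)\in Z_{n-1}$. At a late visit also $\delta(t)\in E(\pi)$, which contradicts the choice of $n$. Hence $n=0$, and the claim follows because $E(\pi)$ is downward closed.
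\end{proof}

\subsection{Dominions}

An \emph{$i$-dominion} in $D$ is a nonempty arena $W\subseteq D$ such that player $i$ has a strategy that wins $W$, and every $D$-move of player $1-i$ from $W$ is a $W$-move. An \emph{$i$-decomposition} of $D$ is a sequence of arenas $D=D_1,\dots,D_{m+1}$, with an $i$-dominion $W_j$ in $D_j$ for each $j\le m$, such that
\[
D_{j+1}=D_j\setminus\Force_i(\loc(W_j),D_j).
\]
Each stage removes a location, so $m\le|Q|$. We call $D_j\setminus D_{j+1}$ the $j$th \emph{layer}. The \emph{layered strategy} of player $i$ uses the winning strategy of $W_j$ on $W_j$, and the forcing strategy on the rest of the $j$th layer. Elsewhere it uses fixed non-receiving rules. By Lemma~\ref{lem:force}(a),
\begin{equation}\label{eq:trap}
\text{every $D$-move of player $i$ from $D_{m+1}$ is a $D_{m+1}$-move.}
\end{equation}

\begin{lemma}\label{lem:layer}
Consider an $i$-decomposition of $D$.
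\begin{itemize}
\item[(a)] If $D_{m+1}=\emptyset$, the layered strategy wins $D$.
\item[(b)] If $D=\Conf$ and $(q_0,\eps)\notin D_{m+1}$, the layered strategy wins with positive probability from $(q_0,\eps)$ against every probing or finite-memory opponent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let a recurrent path $\pi$ stay in $D$ and follow the strategy. Let $j$ be largest with $E(\pi)\subseteq D_j$. Then $j\le m$, a tail of $\pi$ stays in $D_j$, and $E(\pi)$ meets the $j$th layer. By Lemma~\ref{lem:force}(b), this tail visits some $(x,\eps)$ with $x\in\loc(W_j)$. This configuration lies in $W_j$. From then on the path stays in $W_j$, so player $i$ wins it.

(b) Fix the opponent's seed. Consider a history of positive probability that ends, just before a loss phase, in a configuration $s$ of layer $j$ and rank $n$. The initial configuration is treated as such a history. We show, by lexicographic induction on $(j,n)$, that player $i$ wins with positive conditional probability.

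If $n>0$, the losses produce with positive probability a configuration $t\sqsubseteq s$ that forces the set of rank less than $n$ in layer $j$. The next rule either leads into that set, or is a move of the opponent that leaves $D_j$ and so leads into an earlier layer. In both cases the induction hypothesis applies.

If $n=0$, the losses empty the channels with positive probability, which gives a configuration of $W_j$. The path then stays in $W_j$ until the opponent makes a move that leaves $D_j$. If this happens with positive probability, it does so after some finite history, and the induction hypothesis applies. Otherwise the path almost surely stays in $W_j$ and is recurrent, so player $i$ wins.
\end{proof}

\begin{lemma}\label{lem:ziel}
Given an arena $D$ and a player $i$, one can compute either a strategy of player $i$ that wins $D$, or a $(1-i)$-dominion in $D$ together with its winning strategy.
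\end{lemma}

\begin{proof}
We use induction on $|\loc(D)|$, for both players at once. The empty arena is trivial. Otherwise let $A$ be the set of locations of largest color in $\loc(D)$.

\emph{Case 1: this color has parity $i$.} Let $Z=\Force_i(A,D)$, and apply the induction hypothesis to $D\setminus Z$. By Lemma~\ref{lem:force}(a), a $(1-i)$-dominion in $D\setminus Z$ is also one in $D$. If instead player $i$ has a strategy that wins $D\setminus Z$, extend it by the forcing strategy on $Z$. Let a recurrent path $\pi$ follow this strategy and stay in $D$. If $E(\pi)$ meets $Z$, then $A$ is visited infinitely often, by Lemma~\ref{lem:force}(b). Otherwise a tail of $\pi$ stays in $D\setminus Z$. In both cases player $i$ wins.

\emph{Case 2: this color has parity $1-i$.} We build an $i$-decomposition of $D$. If $D_j$ is empty, Lemma~\ref{lem:layer}(a) finishes the proof. Otherwise apply the present lemma to $D_j$ and player $1-i$. For $j=1$ this is Case~1, and for $j>1$ it is the induction hypothesis. If the result is a strategy of player $1-i$ that wins $D_j$, then $D_j$ is a $(1-i)$-dominion in $D$, by \eqref{eq:trap}. If the result is an $i$-dominion $W_j$, we continue with $D_{j+1}$. This happens at most $|Q|$ times.
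\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
The two alternatives exclude each other, as one sees by playing the two strategies together. Build a $(1-i)$-decomposition of $\Conf$ by applying Lemma~\ref{lem:ziel} to $D_j$ and player $i$, until it returns a strategy of player $i$ that wins the remaining arena $D_{m+1}$. Outside $D_{m+1}$, extend this strategy by fixed non-receiving rules.

If $(q_0,\eps)\in D_{m+1}$, then player $1-i$ cannot leave $D_{m+1}$, by \eqref{eq:trap} with the players exchanged. The path stays in $D_{m+1}$ and is almost surely recurrent, which gives (a). Otherwise Lemma~\ref{lem:layer}(b) gives (b).
\end{proof}

\section{$\omega$-regular properties}\label{sec:omega}

As in \citet{BBS07}, an $\omega$-regular property $\varphi$ is a property of the sequence of locations. We assume that it is given by a deterministic parity automaton over $Q$.

\begin{theorem}[$\omega$-regular properties]\label{thm:omega}
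Let an NPLCS, a location $q_0$, an $\omega$-regular property $\varphi$ and $k\in\mathbb N$ be given.
\begin{itemize}
\item[(a)] The supremum and infimum of $\Pr_\U((q_0,\eps)\models\varphi)$ over $k$-probing schedulers are computable to any precision, and schedulers that approach them can be synthesized.
\item[(b)] It is decidable whether some $k$-probing scheduler makes this probability $>0$, $=0$, $<1$, or $=1$. The answers do not depend on $k$ or $\tau$, and are the same for finite-memory and for simple schedulers.
\item[(c)] In a game with objective $\varphi$, it is decidable whether a player has a probing strategy that wins almost surely against all probing strategies. The same holds for winning with positive probability.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\sigma$ be the transition function of the automaton. The product system has locations $(q,z)$, where $z$ is a state of the automaton. It has a rule $(q,z)\step{op}(p,\sigma(z,q))$ for each rule $q\step{op}p$. The location $(q,z)$ has the owner of $q$ and the color of $z$.

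Paths of the system correspond bijectively to paths of the product from $(q_0,z_0)$, where $z_0$ is the initial state. Under this correspondence $\varphi$ becomes a parity condition, which is in particular a Muller condition. The state $z$ is a finite-state function of the past locations, which every scheduler and player sees. Hence $k$-probing, finite-memory and simple schedulers transfer in both directions, with the same probabilities. Apply Theorems~\ref{thm:quant}, \ref{thm:qual} and~\ref{thm:games} to the product, using the complementary condition where needed.
\end{proof}

\section{Conclusion}\label{sec:concl}

Quantitative $\omega$-regular verification of NPLCS's is possible against schedulers that can confirm only boundedly many messages at each step. Their memory need not be restricted, and the cost is that of ordinary reachability in LCS's. For qualitative questions, these schedulers give the same answers as finite-memory ones, also in games. The algorithm of \citet{BBS07} for finite-memory schedulers is therefore correct for every scheduler that watches only the ends of the channels.

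Three questions are not answered here. The first is whether the limit in Corollary~\ref{cor:limit} is computable. The second concerns schedulers that see the letters of the heads but not their names. Theorem~\ref{thm:qual} settles the qualitative problems for them, but $\val_0$ is only an upper bound on their optimum, because Lemma~\ref{lem:indep} fails. The third is the computation of values in two-player games.

\appendix

\section{Proof of Lemma~\ref{lem:RN}}\label{app}

The idea is that a truncated view is determined by the last $N+1$ steps, and these steps can confirm only boundedly many older messages.

In this appendix views need not be thin, but their heads have age $0$. An \emph{$X$-history} of length $n$ is a sequence of views $\alpha_0,\dots,\alpha_n$, linked by actions whose rules stay in $X$ and by outcomes of positive probability. After a loss phase all ages are positive, so both answers about any entry have positive probability. An entry is \emph{confirmed} in a round if it is shown as a head or is probed with a positive answer. At most $r-1$ entries are confirmed in each round.

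Call $\alpha$ a \emph{reduct} of $\beta$ if it is obtained from $\beta$ by deleting some entries and changing the ages of others, without touching the heads. We call the deleted entries \emph{extra}.

\begin{lemma}\label{lem:transfer}
Let $\alpha_0$ be a reduct of $\beta_0$, and let $n=N+1$.
\begin{itemize}
\item[(a)] For every $X$-history $\alpha_0,\dots,\alpha_n$, there is an $X$-history $\beta_0,\dots,\beta_n$ with $\tr{\beta_n}=\tr{\alpha_n}$.
\item[(b)] For every $X$-history $\beta_0,\dots,\beta_n$ in which no extra entry is confirmed, there is an $X$-history $\alpha_0,\dots,\alpha_n$ with $\tr{\alpha_n}=\tr{\beta_n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the same rules, show the same heads, and make the same probes with the same answers. In (a), an extra entry is found absent when it precedes the head being shown or lies in a channel shown to be empty. Extra entries are not probed otherwise. In (b), omit the probes of extra entries, whose answers are all negative. The number of positive answers in each round is unchanged.

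By induction, $\alpha_l$ is a reduct of $\beta_l$, so the same rules are enabled on both sides. An entry that is sent or confirmed during these $n$ steps has the same final age on both sides. Every other remaining entry, including every extra one, has final age at least $n>N$ and is removed by truncation.
\end{proof}

For a configuration $u$, let $[u]$ be the view that lists its messages with age $0$. Let $S$ be the set of configurations $u$ such that $|u|\le(N+2)r$ and $(x,\eps)\step{*}_{[X]}u$ for some $x\in X$. We claim that $R_N(X)$ consists exactly of the truncations of the last views of
\begin{enumerate}
\item the $X$-histories of length at most $N$ from the views $(x,\eps)$, $x\in X$, and
\item the $X$-histories of length $N+1$ from the views $[u]$, $u\in S$.
\end{enumerate}

Views of the first kind lie in $R(X)$ by definition. For the second kind, take a path inside $X$ from $(x,\eps)$ to $u$, and let a scheduler fire its rules without probing. With positive probability the losses are those of the path. The scheduler then has a view $\beta_0\in R(X)$ that lists all messages of $u$ and has the same heads as $u$. So $[u]$ is a reduct of $\beta_0$, and Lemma~\ref{lem:transfer}(a) shows that the truncation in question belongs to $R_N(X)$.

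Conversely, take an $X$-history of length greater than $N$ from some $(x,\eps)$. Let $\beta_0$ be its view $N+1$ steps before the end. Keep the heads of $\beta_0$ and those of its entries that are confirmed in the remaining rounds. They spell a configuration $u\sqsubseteq\hat\beta_0$ with
\[
|u|\le|\Ch|+(N+1)(r-1)\le(N+2)r .
\]
By \eqref{eq:hat} and downward closure, $u\in S$. The view $[u]$ is a reduct of $\beta_0$, and no extra entry is confirmed. Lemma~\ref{lem:transfer}(b) gives a history of the second kind with the same final truncation. This proves the claim.

The set $S$ is obtained by one reachability query for each configuration of size at most $(N+2)r$. The histories of both kinds can then be enumerated in time elementary in $N$, $k$ and the size of the system. This proves Lemma~\ref{lem:RN}. \qed

\end{document}
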